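\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\st}{st}

\title[Compatible deformations via toric retractions]{Compatible deformations in non-Archimedean geometry via toric retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

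\begin{abstract}
In 2021, Welliaveetil showed that the Hrushovski--Loeser deformation retractions can be chosen compatibly with a morphism of quasi-projective varieties, over a dense open subset of the base. We give a short proof of this theorem. We construct finite maps to toric varieties along which the standard toric retraction has a canonical lift, so that compatibility is automatic. The main observation is that, after a Zariski stratification, a finite cover has $p$-group monodromy over every disc contained in a stratum. The proof uses no blow-up, inflation homotopy or tropical homotopy, and it does not assume the retraction theorem of Hrushovski--Loeser.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first deformation retractions of non-Archimedean analytic spaces came from group actions. Berkovich \cite{Ber90} contracted spaces by multiplying their points with the generic points of a growing family of subgroups, and in \cite{Ber99} he used such homotopies to prove that smooth analytic spaces are locally contractible. An arbitrary quasi-projective variety $V$ has no useful group action. Hrushovski and Loeser \cite{HL} treated this case by introducing the space $\wh V$ of stably dominated types on $V$, a model theoretic counterpart of $V^{\mathrm{an}}$, and retracting it onto a piecewise linear subset. Welliaveetil \cite{W} then studied how far these retractions can be made functorial. In this article we reprove his main theorem by reducing it to the case of a torus action.

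Throughout, $K$ is an algebraically closed field, complete for a non-trivial real valuation. Varieties are reduced, separated and of finite type over $K$.

\subsection{Compatible deformations over a dense open set}

The following is \cite[Theorem 1.1]{W}. The terminology is recalled in \S\ref{conventions}.

\begin{thm}\label{main}
Let $\phi\colon V'\to V$ be a dominant morphism of quasi-projective varieties. Suppose given a finite algebraic group $G$ acting on $V'$ over $V$, and finitely many $K$-definable functions $\xi_i\colon V'\to\Gamma_\infty$. Then there are a dense open set $U\subseteq V$, with preimage $V'_U$, a generalized interval $I$, and deformation retractions
\[
H\colon I\times\wh U\to\wh U,\qquad H'\colon I\times\wh{V'_U}\to\wh{V'_U}
\]
with images $\Upsilon$ and $\Upsilon'$, such that the following hold.
\begin{enumerate}
\item The sets $\Upsilon$ and $\Upsilon'$ are iso-definable and $\Gamma$-internal.
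\item The homotopy $H'$ is $G$-equivariant and preserves the $\xi_i$. Moreover $\wh\phi(H'(t,p))=H(t,\wh\phi(p))$ for all $t$ and $p$.
\item $H'$ is Zariski generalizing.
\item For each irreducible component $Y$ of $V$, the set $\Upsilon\cap\wh Y$ has pure dimension $\dim Y$. If the fibres of $\phi$ over some dense open set have pure dimension $n$, then so does the fibre $\Upsilon'_z$ for every $z\in\Upsilon$.
\item The set $\Upsilon$ is disjoint from $\wh Z$ for every nowhere dense Zariski closed $Z\subset V$.
\item If $V$ is integral, projective and normal, then $H$ extends to a deformation retraction of $\wh V$ which preserves $\wh{V\smallsetminus U}$ and the schematic distance $d_{bord}$ to $V\smallsetminus U$.
\end{enumerate}
\end{thm}

The schematic distance \cite[\S3.12]{HL} depends on a choice of projective embedding and of equations, and (6) refers to one such choice. In our proof the embedding may be prescribed, and $U$ is produced together with an equation for its complement. Normality is not needed.

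\subsubsection{Sketch of the proof of Theorem \ref{main}}

The space $\wh{\PP^n}$ retracts onto its toric skeleton: one coordinate at a time, replace $x_i$ by the generic point of a ball around $x_i$, which grows until it contains $0$. We want to lift this homotopy along a finite map $X\to\PP^n$. The obstruction is that a connected cover of an open disc can have several boundary points, and then the lifted path branches. We remove it in three steps.

First, the base of any finite cover has a Zariski stratification such that no branching occurs over discs contained in a stratum (Proposition \ref{discs}). It is essential that one stratification works for all discs, whatever their direction.

Second, since the direction is free, we may choose coordinates in which a polynomial $F$ controlling the strata is monic in $x_n$. We then use $F$ itself as the new last coordinate. The balls of the toric homotopy now stop before they leave a stratum. Repeating this for $x_{n-1},\dots,x_1$ gives a finite map along which the whole homotopy lifts (Proposition \ref{coordinates}).

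Third, the lift is characterized by an inequality between valuations. This makes it definable and continuous (Lemma \ref{continuity}), as well as equivariant and functorial. We obtain Theorem \ref{main} by treating the coordinates of the fibre first and those of the base second.

\subsection{Related work}

To our knowledge, the only earlier proof of Theorem \ref{main} is that of \cite{W}. It is an induction starting from the retraction theorem \cite[Theorem 11.1.1]{HL}. Each step passes to a blow-up and composes five homotopies: two inflations, a curve homotopy, a homotopy induced from a pseudo-Galois cover, and a tropical homotopy which ensures that the composite fixes its image. Here there is one kind of homotopy, and the successive images are nested, so no correction is needed. We use none of the results of \cite{W} and none of the homotopies constructed in \cite{HL}. In particular, the case $V=\Spec K$ gives a new construction of a retraction of $\wh{V'}$ onto a $\Gamma$-internal set.

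Several ingredients are borrowed. The toric homotopy is due to Berkovich \cite{Ber90,Ber99}; see also \cite{Thu}. The branching described above is the forward branching of \cite[Chapter 7]{HL}. The proof of Lemma \ref{continuity} is a direct form of the specialization method of \cite[Chapter 9 and Lemma 10.1.1]{HL}. Lemma \ref{monodromy} combines the Tschirnhaus argument familiar from the Newton--Puiseux theorem with a version of Dwork's transfer principle. The tower of monic polynomials is modelled on cylindrical decomposition in real geometry, and composing with them recalls Belyi's trick. Our discs are close in spirit to the Nash discs of Ducros--Loeser \cite{DL}. Preimages of the toric skeleton are studied in \cite{Duc,DHLY}.

\section{Hrushovski--Loeser spaces}

\subsection{Conventions and quoted results}\label{conventions}

A \emph{model} is an algebraically closed valued extension $M$ of $K$, of any rank. The valuation $v$ is written additively, and $\OO_M$ is its ring. Unless stated otherwise, points are taken in a universal domain $\UU$, with valuation ring $\OO$, and definable means $K$-definable.

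We use the foundations in \cite[Chapters 2 and 3]{HL}. The space $\wh X$ is Hausdorff. It is strict pro-definable, so its image under a pro-definable map to a definable set is definable. Suppose that $X$ is affine. A point $p\in\wh X(M)$ is determined by the valuation
\[
M[X]\to\Gamma_\infty(M),\qquad f\mapsto p(f):=(v\circ f)_*(p).
\]
For $f$ of bounded degree, $p(f)$ is a pro-definable function of $p$ and the coefficients of $f$. The topology of $\wh X$ is the coarsest for which the maps $p\mapsto p(f)$, with $f\in\UU[X]$, are continuous. A pro-definable map $h\colon D\to\wh X$ on a definable set has a pro-definable \emph{canonical extension} $\wh h\colon\wh D\to\wh X$. It is given by $\wh h(p)(f)=h(c)(f)$ for $p\in\wh D(M)$, $f\in M[X]$ and $c\models p|M$.

Intervals $[0,\infty]$ are traversed from $\infty$ to $0$, and a generalized interval is a concatenation of these. A \emph{deformation retraction} of $\Omega\subseteq\wh X$ is a continuous pro-definable map $H\colon I\times\Omega\to\Omega$ which starts at the identity and ends at a map $r$ with $H(t,r(p))=r(p)=r(H(t,p))$. Its image is $r(\Omega)$. Following it by a deformation retraction of $r(\Omega)$ gives a deformation retraction of $\Omega$. We call $H$ \emph{Zariski generalizing} if it preserves $\Omega\cap\wh O$ for every Zariski open $O\subseteq X$.

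A subset of $\wh X$ is iso-definable and $\Gamma$-internal if it is in pro-definable bijection with a definable subset of some $\Gamma^N$. It has \emph{pure dimension} $n$ if all its non-empty relatively definable open subsets have o-minimal dimension $n$. For $\gamma\in\Gamma^r$, the \emph{Gauss point} $\eta_\gamma\in\wh{\Gm^r}$ is the valuation $\sum a_\alpha x^\alpha\mapsto\min(v(a_\alpha)+\alpha\cdot\gamma)$.

We quote three facts about finite morphisms.

\begin{enumerate}[(A)]
\item Let $u\colon X\to P$ be a finite morphism of affine varieties and let $p\in\wh P(M)$. The points of $\wh X(M)$ above $p$ are exactly the valuations on $M[X]$ which pull back to $p$, and there are finitely many. This is the basic fact that stable domination over a model passes to algebraic extensions; see \cite[Chapter 2]{HL}.
\item If $u\colon X\to P$ is a finite surjective morphism of integral quasi-projective varieties and $P$ is normal, then $\wh u$ is open \cite[Corollary 9.7.4]{HL}.
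\item Let $Z\to\Gm^r$ be finite and surjective, with $Z$ integral. There is a finite set $\mathcal E\subset K(Z)^\times$ such that, for every $\gamma\in\Gamma^r$, the map $q\mapsto(q(f))_{f\in\mathcal E}$ is injective on the points of $\wh Z$ above $\eta_\gamma$. This is Ducros's theorem on the universal separation of extensions of Gauss valuations \cite[Th\'eor\`eme 2.8]{Duc}, over an algebraically closed ground field.
\end{enumerate}

Facts (B) and (C) play no part in the construction of the retractions. They are used only in \S\ref{completing}, to describe the images.

\subsection{Toric homotopies}\label{toric}

Let $\Gm$ act on an affine variety $P$. For $t\in[0,\infty]$ and $p\in\wh P$, let $\theta(t,p)$ be the type of $\lambda c$, where $c$ realizes $p$ and $\lambda$ is an independent generic element of the ball $v(\lambda-1)\geq t$. Explicitly, write $f(\lambda c)=\lambda^{-N}\sum_{k\geq0}f_k(c)(\lambda-1)^k$. Then, with $0\cdot\infty=0$,
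\begin{equation}\label{theta}
\theta(t,p)(f)=\min_k\,(p(f_k)+kt).
\end{equation}
The following properties are immediate from the definition. The map $\theta$ commutes with equivariant morphisms and preserves the valuations of eigenfunctions. We have $\theta(\infty,p)=p$ and $\theta(0,\theta(t,p))=\theta(0,p)$. The point $\theta(0,p)$ is fixed by $\OO^\times$, and if $p$ is fixed by $\OO^\times$ then $\theta(t,p)=p$ for all $t$.

\begin{lem}\label{fixed}
Let $\Gm^r$ act on varieties $P$ and $P'$, put $T=(\OO^\times)^r$, and let $p\in\wh P$.
\begin{enumerate}[(a)]
\item Suppose that $P$ is affine and $T$ fixes $p$. If $g=\sum g_\chi$ is a sum of eigenfunctions with distinct characters, then $p(g)=\min p(g_\chi)$.
\item Let $E\colon P\to P'$ be a finite morphism with $E(\tau c)=\sigma(\tau)E(c)$ for a surjective homomorphism $\sigma\colon T\to T$. Then $T$ fixes $p$ if and only if it fixes $\wh E(p)$.
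\end{enumerate}
\end{lem}

\begin{proof}
(a) Distinct characters are linearly independent over the residue field. Hence each $g_\chi$ is an $\OO$-linear combination of $T$-translates of $g$, and $p(g_\chi)\geq p(g)$.

(b) If $T$ fixes $\wh E(p)$, it permutes the finite fibre containing $p$. It does so trivially because it is divisible. The converse is clear.
\end{proof}

In particular, the $T$-fixed points of $\wh{\Gm^r}$ are the Gauss points.

\section{Required tools}

\begin{defi}
Let $X$ be an affine variety over a model $M$. A point $q\in\wh X(M)$ \emph{dominates} a point $y\in X(M)$ if $q(f)\leq v(f(y))$ for all $f\in M[X]$.
\end{defi}

This is a conjunction of first order conditions, one for each degree, so it is unchanged when $M$ is enlarged. It is preserved by morphisms. On the affine line, the points dominating $y$ are the generic types of the closed balls containing $y$.

\subsection{Covers of discs}

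Let $M$ be a model, $\mm$ the maximal ideal of $\OO_M$, and $k$ the residue field. Let $A$ be the henselization of $\OO_M[z]$ at the maximal ideal $(\mm,z)$, and put
\[
R=A\otimes_{\OO_M}M,\qquad \DD_M=\Spec R.
\]
We regard $\DD_M$ as the open unit disc. Note that $A/zA=\OO_M$ and $R/zR=M$. The first lemma collects standard commutative algebra.

\begin{lem}\label{henselian}
The ring $A$ is a normal domain. The localization $W=A_{\mm A}$ is the ring of a valuation $w$ which extends the Gauss valuation $\eta_0$ of $M(z)$ and has value group $\Gamma(M)$.

Let $R'\supseteq R$ be a domain finite over $R$, let $w_1,\dots,w_s$ be the extensions of $w$ to $\Frac R'$, and let $B$ be the integral closure of $A$ in $R'$. Then $B$ is local with residue field $k$, and
\[
B=\{f\in R' : w_j(f)\geq0\text{ for all }j\}.
\]
The primes of $B$ above $\mm[z]$ are the centres $\{f\in B: w_j(f)>0\}$, and these are distinct.
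\end{lem}

\begin{proof}
Henselization commutes with quotients and preserves normal domains \cite[Tag 06DI]{St}. So $A/\mathfrak rA$ is a normal domain for every prime $\mathfrak r$ of $\OO_M$. Since $A$ is ind-\'etale over $\OO_M[z]$, it follows that $\mathfrak rA$ is the only prime of $A$ above $\mathfrak r[z]$.

Let $W_0=\OO_M[z]_{\mm[z]}$ be the ring of $\eta_0$. Its primes are the $\mathfrak rW_0$, so $A\otimes_{\OO_M[z]}W_0$ is local and equals $W$. Being local and ind-\'etale over $W_0$, it is a valuation ring with the same value group \cite[Tag 0ASJ]{St}. By flatness, the equality $M[z]\cap W_0=\OO_M[z]$ gives $R\cap W=A$.

If $f\in R'$ and all $w_j(f)\geq0$, then the minimal polynomial of $f$ has coefficients in $R\cap W$. This gives the description of $B$. A domain integral over a henselian local ring is local, and $k$ is algebraically closed. Finally, extensions of a valuation to a finite field extension correspond bijectively, through their centres, to the maximal ideals of the integral closure of the valuation ring. For $W$, that integral closure is $B\otimes_AW$.
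\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{monodromy}
Let $Y\to S$ be a finite \'etale Galois cover of integral affine varieties. After replacing $S$ by a dense affine open subset, the following holds. For every model $M$ and every $K$-morphism $\DD_M\to S$, the valuation $w$ has exactly one extension to each connected component of $Y\times_S\DD_M$.
\end{lem}

\begin{proof}
In this proof $p$ denotes the characteristic exponent of the residue field of $K$. Let $\Delta$ be a subgroup of the Galois group which is not a $p$-group. Let $\Delta_p$ be a Sylow $p$-subgroup, trivial if $p=1$. Its index $n$ is prime to $p$ and at least $2$. The trace from $K(Y)^{\Delta_p}$ to $K(Y)^\Delta$ therefore kills some non-zero $b\in K[Y]^{\Delta_p}$. Write
\begin{equation}\label{charpoly}
\prod_{\sigma\in\Delta/\Delta_p}(x-\sigma b)=x^n+a_2x^{n-2}+\dots+a_n,\qquad a_j\in K[Y]^\Delta,\quad a_n\neq0.
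\end{equation}
We make such a choice for each $\Delta$, and shrink $S$ so that all the non-zero $a_j$ are invertible on $Y$.

Now let $\Spec R'$ be a component of $Y\times_S\DD_M$ and let $\Delta$ be its stabilizer. Then $R'$ is a normal domain, Galois over $R$ with group $\Delta$.

\smallskip\noindent\textbf{Step 1.} \emph{The group $\Delta$ is a $p$-group.}
Suppose not, and pull \eqref{charpoly} back to $R'$. Each $a_j$ becomes zero or a unit of $R$, and $a_n$ is a unit. Multiply $b$ by an element of $M^\times$ so that $\min_j w(a_j)/j=0$. By Lemma \ref{henselian}, all the $a_j$ now lie in $A$, and one of them is a unit of $A$.

Hence $b$ lies in the integral closure $B$ of $A$ in $R'$. This is a local ring, and $\Delta$ acts trivially on its residue field $k$. So \eqref{charpoly} reduces to $(x-\bar b)^n$. The coefficient of $x^{n-1}$ gives $n\bar b=0$, so $\bar b=0$. Then no $a_j$ is a unit of $A$, a contradiction.

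\smallskip\noindent\textbf{Step 2.} \emph{The extension of $w$ is unique.}
Otherwise a decomposition group of $w$ is a proper subgroup of $\Delta$. As $\Delta$ is a $p$-group, this subgroup lies in a proper normal subgroup $\Delta'$. Then $w$ splits completely in $R''=(R')^{\Delta'}$, into valuations $w_1,\dots,w_s$ with $s\geq2$. Each $w_j$ is induced by an $R$-embedding of $R''$ in the fraction field of the henselization $W^h$.

On any ind-\'etale $\OO_M[z]$-algebra, the substitution $z\mapsto z+\varepsilon$ extends uniquely to a Taylor homomorphism $f\mapsto\sum_{\nu\geq0}(\partial_\nu f)\varepsilon^\nu$ with $\partial_0f=f$. By uniqueness, it commutes with maps of such algebras. We apply this to $R''$, $W^h$ and $\Frac W^h$. The operators $\partial_\nu$ on $\Frac W^h$ are $M$-linear and preserve $W^h$, whose value group is $\Gamma(M)$. Therefore
\begin{equation}\label{taylor}
w_j(\partial_\nu f)\geq w_j(f)\qquad\text{for all }f\in R''.
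\end{equation}
By Lemma \ref{henselian}, the $\partial_\nu$ preserve the integral closure $B''$ of $A$ in $R''$. Reducing the coefficients modulo the maximal ideal of $B''$ gives a ring homomorphism $B''\to k[[\varepsilon]]$ with $z\mapsto\varepsilon$. Its kernel is a prime above $\mm[z]$, and by \eqref{taylor} it contains the centre of every $w_j$. But the primes of $B''$ above $\mm[z]$ all lie above $\mm A$, so there are no strict inclusions between them. Hence the $s$ centres coincide, contradicting Lemma \ref{henselian}.
\end{proof}

\begin{prop}\label{discs}
Let $\psi\colon X\to P$ be a finite morphism of varieties, not necessarily surjective, and let $\xi\colon X\to\Gamma_\infty^r$ be definable. There is a finite partition of $P$ into locally closed subvarieties, called strata, with the following property.

Let $M$ be a model and let $L\subseteq P_M$ be a locally closed affine line with coordinate $z$. Suppose that the open ball $v(z)>0$ lies in one stratum. Let $C$ be the reduced preimage of $L$, and let $y\in C(M)$ lie above $z=0$. Then exactly one point $q\in\wh C(M)$ above $\eta_0$ dominates $y$, and $\xi(q)=\xi(y)$.
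\end{prop}

\begin{proof}
By noetherian induction we can choose integral affine strata $S$ as follows.
\begin{itemize}
\item The reduced preimage of $S$ is a disjoint union of integral varieties $X_\alpha$, possibly none.
\item Each $X_\alpha\to S$ is a finite radicial surjection followed by a finite \'etale cover. These \'etale covers are quotients of one Galois cover of $S$ which satisfies the conclusion of Lemma \ref{monodromy}.
\item On $X_\alpha$, the function $\xi$ depends only on the valuations of finitely many invertible functions. This can be arranged by quantifier elimination.
\end{itemize}

Let $S$ be the stratum containing the open ball. Then $L\smallsetminus S_M$ consists of finitely many points $a$ with $v(a)\leq0$. Each $z-a$ is a unit of $R$, so $\DD_M\to L$ factors through $S_M$. The reduced ring $M[C]\otimes_{M[z]}R$ is therefore a finite product of domains containing $R$, and $w$ extends uniquely to each of them. Since $R/zR=M$, the point $y$ is an $M$-point of one factor $R'$. Let $w'$ be the extension of $w$ to $R'$, and let $B$ be the integral closure of $A$ in $R'$.

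\emph{Existence.} Evaluation at $y$ maps $A$, and hence $B=\{w'\geq0\}$, into $\OO_M$. Scaling by $M^\times$, we get $w'(f)\leq v(f(y))$ for all $f\in R'$, with equality when $f$ is a unit. By (A), the restriction of $w'$ to $M[C]$ is a point $q\in\wh C(M)$ above $\eta_0$. It dominates $y$. Since $\Spec R'$ maps to a single $X_\alpha$, the equality for units gives $\xi(q)=\xi(y)$.

\emph{Uniqueness.} Let $B_0$ be the integral closure of $\OO_M[z]$ in $M[C]$. As in Lemma \ref{henselian}, a point of $\wh C(M)$ above $\eta_0$ is determined by its centre on $B_0$. Integral closure commutes with ind-\'etale base change \cite[Tag 03GE]{St}. So $B$ is a direct factor of $B_0\otimes_{\OO_M[z]}A$, and is flat over $B_0$.

Suppose that $q_1$ lies above $\eta_0$ and dominates $y$. Its centre $\mathfrak q_1$ is contained in $\{f\in B_0:v(f(y))>0\}$, which is the preimage of the maximal ideal of $B$. By going down, some prime of $B$ lies above $\mathfrak q_1$. This prime lies above $\mm[z]$, so it is the centre of $w'$. Thus $q_1$ and $q$ have the same centre, and $q_1=q$.
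\end{proof}

\subsection{Lifting a toric homotopy}

Let $\Gm$ act on an affine variety $P$, with homotopy $\theta$. Let $u\colon X\to P$ be finite and let $D\subseteq X$ be definable.

\begin{defi}\label{lifts}
We say that $\theta$ \emph{lifts on} $D$ if, for every model $M$, every $y\in D(M)$ and every $t\in[0,\infty](M)$, exactly one point of $\wh X(M)$ above $\theta(t,u(y))$ dominates $y$. We denote this point by $h(t,y)$.
\end{defi}

If $\theta(t,u(y))=u(y)$, for instance if $t=\infty$, the condition holds trivially and $h(t,y)=y$.

\begin{lem}\label{continuity}
If $\theta$ lifts on $D$, then $h$ is pro-definable and its canonical extension $H\colon[0,\infty]\times\wh D\to\wh X$ is continuous.
\end{lem}

\begin{proof}
The graph of $h$ is defined by a small conjunction of definable conditions. So $h$ is pro-definable by compactness.

Suppose that $H$ is not continuous at $(t,p)$. Then there are $f_0\in\UU[X]$ and an open interval $J\subseteq\Gamma_\infty$ around $H(t,p)(f_0)$ such that every neighbourhood of $(t,p)$ contains a point $(t_1,p_1)$ with $H(t_1,p_1)(f_0)\notin J$. Realize these types $p_1$ and apply compactness. We find a model $M^*\supseteq\UU$, an element $t^*\in[0,\infty](M^*)$ and a point $y^*\in D(M^*)$ such that:
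\begin{itemize}
\item $t^*$ lies in every $\UU$-definable neighbourhood of $t$;
\item for each $f\in\UU[X]$, the value $v(f(y^*))$ lies in every $\UU$-definable neighbourhood of $p(f)$;
\item the point $q^*=h(t^*,y^*)$ satisfies $q^*(f_0)\notin J$.
\end{itemize}

We now take standard parts. Let $\Gamma_1$ be the convex hull of $\Gamma(\UU)$ in $\Gamma(M^*)$, and let $\Gamma_0$ be the largest convex subgroup which meets $\Gamma(\UU)$ trivially. Call $\gamma\in\Gamma_\infty(M^*)$ \emph{bounded below} if it exceeds some element of $\Gamma(\UU)$. For such $\gamma$, let $\st(\gamma)$ be its class in $\Gamma_1/\Gamma_0$ if $\gamma\in\Gamma_1$, and $\infty$ otherwise. The map $\st$ preserves sums and weak inequalities.

The elements of $M^*$ whose valuation is bounded below form a valuation ring $\Lambda\supseteq\UU$. Its residue field $M'$, with the valuation induced by $\st\circ v$, is a model containing $\UU$. We have $\st(t^*)=t$. The point $y^*$ lies in $X(\Lambda)$, and its reduction $y'\in X(M')$ realizes $p|\UU$. In particular $y'\in D(M')$.

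The values of $q^*$ on $\Lambda[P]$ are bounded below by \eqref{theta}, and so are its values on $\Lambda[X]$, by integrality. Hence $\st\circ q^*$ induces a valuation $q'$ on $M'[X]$. By \eqref{theta} it pulls back to $\theta(t,u(y'))$, so it is a point of $\wh X(M')$ by (A). It dominates $y'$, because $q^*$ dominates $y^*$. By uniqueness, $q'=h(t,y')$. Therefore
\[
\st(q^*(f_0))=h(t,y')(f_0)=H(t,p)(f_0),
\]
which contradicts $q^*(f_0)\notin J$.
\end{proof}

\section{Generic deformations}

\subsection{Choosing the finite map}

Let $S$ be an integral affine variety and put
\[
P=S\times\PP^n\times\PP^m,
\]
with homogeneous coordinates $x_0,\dots,x_n$ and $x'_0,\dots,x'_m$. For $1\leq i\leq n$, let $\theta_i$ be the homotopy given by scaling $x_i$. For $0\leq i\leq n$, let $\Sigma_i\subseteq\wh P$ be the set of points which are fixed when any of $x_{i+1},\dots,x_n,x'_0,\dots,x'_m$ is scaled by $\OO^\times$. By \S\ref{toric}, $\theta_i$ retracts $\Sigma_i$ onto $\Sigma_{i-1}$.

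We apply Definition \ref{lifts} and Lemma \ref{continuity} over the affine charts $\{x_k\neq0,\ x'_l\neq0\}$. Whether a point above $\theta_i(t,u(y))$ dominates $y$ does not depend on the chart containing $u(y)$. Indeed, passing to the intersection of two charts inverts ratios of coordinates, and $\theta_i$ preserves the valuations of these ratios.

\begin{prop}\label{coordinates}
Let $\psi\colon X\to P$ be finite and let $\xi\colon X\to\Gamma_\infty^r$ be definable. After shrinking $S$, there is a finite $S$-endomorphism $e$ of $S\times\PP^n$ such that $u=(e\times\mathrm{id})\circ\psi$ has the following property. For $1\leq i\leq n$, the homotopy $\theta_i$ lifts on a definable set $D_i\subseteq X$ with $\wh u^{-1}(\Sigma_i)\subseteq\wh{D_i}$, and the lift preserves $\xi$.

If $S$ is a point, $e$ can be given by forms $e_0,\dots,e_n$ over $\OO_K$, of some degree $N$, with $\min_jv(e_j(x))=N\min_jv(x_j)$.
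\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Construction of $u$.}
We define finite maps $\psi_n,\dots,\psi_0\colon X\to P$, starting from $\psi_n=\psi$. Suppose that $\psi_i$ is given, with $i\geq1$, and apply Proposition \ref{discs} to $\psi_i$ and $\xi$. Choose a finite set $\mathcal G_i$ of bihomogeneous polynomials over $K[S]$ such that the stratum of a point is determined by which of them vanish there. Write each $g\in\mathcal G_i$ as
\[
g=\sum_\mu g_\mu\,\mu,
\]
where the $\mu$ are distinct monomials in $x_{i+1},\dots,x_n,x'_0,\dots,x'_m$, and the $g_\mu$ are non-zero forms in $K[S][x_0,\dots,x_i]$.

Let $F_i\in K[S][x_0,\dots,x_i]$ be a non-zero form of degree $N_i\geq1$ divisible by all the $g_\mu$. After a $K$-linear change of $x_0,\dots,x_i$, which we absorb into $\psi_i$, the coefficient of $x_i^{N_i}$ in $F_i$ is non-zero. Shrink $S$ to make it invertible. Then
\[
\epsilon_i=(x_0^{N_i}:\dots:x_{i-1}^{N_i}:F_i:x_{i+1}^{N_i}:\dots:x_n^{N_i})
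\]
is a finite $S$-endomorphism of $S\times\PP^n$. Put $\psi_{i-1}=(\epsilon_i\times\mathrm{id})\circ\psi_i$. At the end put $u=\psi_0$, and let $e$ be the composite of the $\epsilon_i$ and the linear changes.

If $S$ is a point, scale $F_i$ to have coefficients in $\OO_K$ and non-zero reduction. Choose the linear change in $\mathrm{GL}_{i+1}(\OO_K)$, so that the coefficient of $x_i^{N_i}$ is a unit of $\OO_K$. The forms defining $e$ then have no common non-trivial zero over the residue field. This gives the last assertion.

\smallskip\noindent\textbf{Step 2.} \emph{The set $D_i$.}
Fix $i$. By construction $u=E\circ\psi_i$, where $E$ is the identity on $S\times\PP^m$ and is given on $\PP^n$ by
\[
(Q_0:\dots:Q_{i-1}:F_i^a:x_{i+1}^b:\dots:x_n^b).
\]
Here $a,b\geq1$, and the $Q_j$ are forms in $x_0,\dots,x_{i-1}$ with no common zero on $S\times\PP^{i-1}$. Let $D_i$ be the set of $y\in X$ such that $c=\psi_i(y)$ satisfies
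\begin{equation}\label{nocancel}
v(g(c))=\min_\mu v(g_\mu(c)\mu(c))\qquad\text{for all }g\in\mathcal G_i.
\end{equation}
By Lemma \ref{fixed}(b) we have $\wh E^{-1}(\Sigma_i)=\Sigma_i$. By Lemma \ref{fixed}(a) the points of $\Sigma_i$ satisfy \eqref{nocancel}. Hence $\wh u^{-1}(\Sigma_i)\subseteq\wh{D_i}$.

\smallskip\noindent\textbf{Step 3.} \emph{The homotopy $\theta_i$ lifts on $D_i$.}
Work in any model. Let $y\in D_i$, put $c=\psi_i(y)$, and fix homogeneous coordinates for $c$. We may assume that $\theta_i(t,E(c))\neq E(c)$. Then $t<\infty$, $F_i(c)\neq0$, and $c_k\neq0$ for some $k\neq i$.

Let $L$ and $L'$ be the affine lines through $c$ and $E(c)$ obtained by varying the coordinate $x_i$ alone. Each is closed in a chart. By the shape of $E$, the preimage $E^{-1}(L')$ is a finite disjoint union of such lines. One of them is $L$, and $E\colon L\to L'$ is the non-constant polynomial
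\[
\Phi=F_i^a|_L=\sum_k\Phi_k\,(x_i-c_i)^k.
\]
A point of $\wh{E^{-1}(L')}$ which dominates $c$ lies on $L$, so it is the generic type of a closed ball $v(x_i-c_i)\geq\rho$. It maps to $\theta_i(t,E(c))$ exactly when
\[
\min_{k\geq1}\,(v(\Phi_k)+k\rho)=v(\Phi_0)+t.
\]
This equation has a unique solution $\rho\in\Gamma$. Thus we must show that exactly one point above the generic type of this ball dominates $y$, and that $\xi$ takes the same value there as at $y$. By Proposition \ref{discs}, it suffices to show that the open ball $v(x_i-c_i)>\rho$ in $L$ lies in one stratum.

On this open ball $v(\Phi-\Phi_0)>v(\Phi_0)$, so $F_i$ has no zero there. Hence no $g_\mu$ has a zero there. Splitting $g_\mu|_L$ into linear factors, we see that $v(g_\mu-g_\mu(c))>v(g_\mu(c))$ on the ball. The monomials $\mu$ are constant on $L$. Now let $g\in\mathcal G_i$ and use \eqref{nocancel}. If $g(c)=0$, then all its monomials $\mu$ vanish at $c$, and $g$ vanishes on $L$. If $g(c)\neq0$, then $v(g-g(c))>v(g(c))$ on the ball, so $g$ has no zero there. The ball therefore lies in the stratum of $c$.
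\end{proof}

\begin{cor}\label{retraction}
For $u$ as in Proposition \ref{coordinates}, the lifts of $\theta_n,\dots,\theta_1$ concatenate to a deformation retraction of $\wh u^{-1}(\Sigma_n)$ onto $\wh u^{-1}(\Sigma_0)$. It preserves $\xi$, is Zariski generalizing, and commutes with every automorphism $g$ of $X$ such that $u\circ g=u$.
\end{cor}

\begin{proof}
Put $\Omega_i=\wh u^{-1}(\Sigma_i)$, and let $h_i$ be the lift of $\theta_i$ on $D_i$. By Lemma \ref{continuity}, its canonical extension gives a continuous map $H_i\colon[0,\infty]\times\Omega_i\to\Omega_i$ covering $\theta_i$. It starts at the identity, ends in $\Omega_{i-1}$ and preserves $\xi$.

A continuous definable path in a fibre of $\wh u$ is constant, since the fibre is finite. This applies to $t\mapsto H_i(t,p)$ for $p\in\Omega_{i-1}$, and to $t\mapsto H_i(0,H_i(t,p))$ for $p\in\Omega_i$. So $H_i$ is a deformation retraction onto $\Omega_{i-1}$.

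Over a chart, domination gives $H_i(t,p)(f)\leq p(f)$ for every regular function $f$. So $H_i$ preserves the condition $f\neq0$, and is Zariski generalizing.

Finally, if $y$ realizes a point of $\Omega_i$, then both $y$ and $gy$ lie in $D_i$. The point $g\,h_i(t,y)$ lies above $\theta_i(t,u(gy))$ and dominates $gy$. Hence it equals $h_i(t,gy)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use Zariski's main theorem in the following form. A $G$-invariant quasi-finite morphism of varieties $Y\to P$ extends to a $G$-invariant finite morphism $\overline Y\to P$, where $\overline Y$ is a $G$-variety containing $Y$ as a dense open subset. To see this, take any open immersion of $Y$ in a finite $P$-scheme $Y_1$. Then take the closure of $Y$ under $y\mapsto(gy)_{g\in G}$ in the fibre product over $P$ of copies of $Y_1$.

After removing the intersections of the irreducible components of $V$, we can treat the components separately. Their intervals can be made equal by adding constant homotopies. So we assume that $V$ is integral, of dimension $d$. Let $\overline V$ be its closure in a projective embedding, with homogeneous coordinates $Z_0,\dots,Z_\nu$. Let $m$ be the dimension of the generic fibre of $\phi$. Definable functions given on a subvariety are extended by $\infty$ outside it.

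\smallskip\noindent\textbf{Step 1.} \emph{The coordinates of the fibre.}
Apply Noether normalization to a projective closure of the generic fibre of $V'/G\to V$, and spread out. We get a dense affine open set $S\subseteq V$ and a $G$-invariant quasi-finite $S$-morphism $V'_S\to S\times\PP^m$. We may assume that every irreducible component of $V'_S$ dominates $S$. Extend this morphism to a $G$-invariant finite morphism $X_1\to S\times\PP^m$.

Apply Proposition \ref{coordinates} and Corollary \ref{retraction} to $P=S\times\PP^m\times\PP^0$ and the functions $\xi_i$. After shrinking $S$, we obtain a $G$-invariant finite $S$-morphism $u_1\colon X_1\to S\times\PP^m$ and a deformation retraction $H^{\mathrm{fib}}$ of $\wh{X_1}$. Its image $\Omega$ consists of the points $p$ such that $\wh{u_1}(p)$ is fixed when the coordinates of $\PP^m$ are scaled by $\OO^\times$. The homotopy $H^{\mathrm{fib}}$ does not change the image of a point in $\wh S$.

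\smallskip\noindent\textbf{Step 2.} \emph{The coordinates of the base.}
Extend $u_1$ to a $G$-invariant finite morphism $X_2\to\overline V\times\PP^m$, and write $\phi$ also for its first component. Choose a finite linear projection $l=(l_0:\dots:l_d)\colon\overline V\to\PP^d$ with coefficients in $\OO_K$. Let $o=(1:0:\dots:0)\in\PP^m$. We treat source and target together by means of the finite morphism
\[
\psi\colon X:=X_2\sqcup\overline V\longrightarrow\overline V\times\PP^m\xrightarrow{\ l\times\mathrm{id}\ }\PP^d\times\PP^m,
\]
in which $\overline V$ is mapped to $\overline V\times\{o\}$. Let $\xi$ consist of the $\xi_i$ and of two functions on $\overline V$. The first equals $0$ on $S$ and $\infty$ elsewhere. The second is
\[
\delta=\min_jv(l_j)-\min_kv(Z_k).
\]
Proposition \ref{coordinates}, over a point, gives an endomorphism $e$ of $\PP^d$ and a finite map $u=(e\times\mathrm{id})\circ\psi$. Put $\pi=e\circ l\colon\overline V\to\PP^d$.

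The set $\wh u^{-1}(\Sigma_d)$ contains $\wh{\overline V}$, since $o$ is fixed by the torus. By Lemma \ref{fixed}(b), applied to $\pi\times\mathrm{id}$, it meets $\wh{X_1}$ exactly in $\Omega$. The retraction of Corollary \ref{retraction} is Zariski generalizing, and $\overline V$ and $X_1$ are open in $X$. So it restricts to a deformation retraction $H$ of $\wh{\overline V}$ and to a deformation retraction $H^{\mathrm{base}}$ of $\Omega$.

These two retractions are compatible. Indeed, on $X_2$ we have $u\circ\phi=\mathrm{pr}\circ u$, where $\mathrm{pr}$ is the projection onto $\PP^d\times\{o\}$, and $\mathrm{pr}$ commutes with all the scalings. If $y$ realizes a point of $\wh{X_2}$ above $\Sigma_i$, then $\phi(y)$ also realizes a point above $\Sigma_i$, so both lie in $D_i$. The point $\wh\phi(h_i(t,y))$ lies above $\theta_i(t,u(\phi(y)))$ and dominates $\phi(y)$. Hence it equals $h_i(t,\phi(y))$.

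\smallskip\noindent\textbf{Step 3.} \emph{The open set $U$.}
Put $U=\pi^{-1}(\Gm^d)$. The homotopy $H$ retracts $\wh U$ onto
\[
\Upsilon=\wh\pi^{-1}(\{\eta_\gamma:\gamma\in\Gamma^d\}).
\]
The Gauss points are Zariski generic in $\PP^d$, so the points of $\Upsilon$ are Zariski generic in $\overline V$. This proves (5). It also shows that $\Upsilon\subseteq\wh S$. Since $H$ preserves $\wh{\overline V\smallsetminus S}$, we conclude that $U\subseteq S\subseteq V$.

Let $H'$ be $H^{\mathrm{fib}}$ followed by $H^{\mathrm{base}}$. It is Zariski generalizing, so it restricts to a deformation retraction of $\wh{V'_U}$ onto
\[
\Upsilon'=\wh{V'_U}\cap\wh u^{-1}(\Sigma_0).
\]
Precede $H$ by the constant homotopy on the interval of $H^{\mathrm{fib}}$, so that $H$ and $H'$ are defined on the same generalized interval $I$. Assertions (2) and (3) now follow from Corollary \ref{retraction} and the compatibilities in Steps 1 and 2.

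\subsection{Completing the proof of Theorem \ref{main}}\label{completing}

It remains to check (1), (4) and (6).

\smallskip\noindent\emph{Assertion (1).}
The set $\Sigma_0$ consists of the Gauss points of the finitely many torus orbits $O\simeq\Gm^r$ of $\PP^d\times\PP^m$. A point $q\in\wh X$ above $\eta_\gamma\in\wh O$ is Zariski generic in an irreducible component $Z$ of $u^{-1}(O)$ which surjects onto $O$. Let $\mathcal E_Z$ be the finite set given by (C). The map
\[
\iota\colon q\mapsto\bigl(Z,\gamma,(q(f))_{f\in\mathcal E_Z}\bigr)
\]
is a pro-definable injection of $\wh u^{-1}(\Sigma_0)$ into a finite disjoint union of powers of $\Gamma$, which we may embed in a single power. The sets $\Upsilon$ and $\Upsilon'$ are the images of $\wh U$ and $\wh{V'_U}$ under pro-definable maps. So $\iota(\Upsilon)$ and $\iota(\Upsilon')$ are definable, by strict pro-definability. The inverse of a pro-definable bijection is pro-definable by compactness, and (1) follows.

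\smallskip\noindent\emph{Assertion (4).}
By (B) the map $\wh\pi$ is open. Its restriction $\Upsilon\to\{\eta_\gamma\}\simeq\Gamma^d$ is therefore open, and it has finite fibres. So every non-empty relatively definable open subset of $\Upsilon$ has dimension $d$.

Suppose that the general fibre of $\phi$ has pure dimension $n$. Then $n=m$, and $X_2$ has pure dimension $d+m$. By (B), applied to each component, $\wh u$ is open on $\wh{X_2}$. Let $z\in\Upsilon$ lie above $\eta_\gamma$, and let $\Sigma^\gamma$ be the set of points of $\Sigma_0$ above $\eta_\gamma$. Over each standard chart of $\PP^m$, the valuations of the affine coordinates identify $\Sigma^\gamma$ with $\Gamma_\infty^m$. So $\Sigma^\gamma$ has pure dimension $m$.

The set $\Upsilon'_z$ is open in $\wh{X_2}\cap\wh u^{-1}(\Sigma^\gamma)$, because $V'_U$ is open in $X_2$ and $z$ is isolated in the finite set $\wh\pi^{-1}(\eta_\gamma)$. Hence $\Upsilon'_z\to\Sigma^\gamma$ is open with finite fibres, and $\Upsilon'_z$ has pure dimension $m$. It is not empty: the points of $\wh{X_1}$ above $z\otimes\eta_0$ are Zariski generic in components of $X_1$, so they belong to it.

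\smallskip\noindent\emph{Assertion (6).}
If $V$ is projective then $V=\overline V$, and $H$ was constructed on all of $\wh V$. The forms $\pi_j=e_j(l_0,\dots,l_d)$ have degree $N$ and coefficients in $\OO_K$, and $V\smallsetminus U$ is defined by $\pi_0\cdots\pi_d=0$. By the last assertion of Proposition \ref{coordinates}, the corresponding schematic distance is
\[
d_{bord}=\sum_{j=0}^d\bigl(v(\pi_j)-N\min_kv(Z_k)\bigr)
=\sum_{j=0}^d\bigl(v(\pi_j)-\min_kv(\pi_k)\bigr)+(d+1)N\delta.
\]
The homotopy $H$ preserves the last sum, because it covers toric homotopies of $\wh{\PP^d}$. It preserves $\delta$ by construction. So it preserves $d_{bord}$, and with it $\wh{V\smallsetminus U}=d_{bord}^{-1}(\infty)$. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
The retractions in \cite{W} are also understood to map the simple points onto the whole image. Ours have this property. Let $r$ be the end map of $H$ or $H'$, let $q$ be a point of its image defined over a small model $M$, and let $c\models q|M$. As $r$ is a composite of canonical extensions, $r(c)|M=r(q)|M=q|M$. The value $\iota(q)$ is defined over $M$, so $\iota(r(c))=\iota(q)$. Hence $r(c)=q$.
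\end{rem}

\end{document}
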